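\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{maintheorem}{Theorem A}
\newtheorem*{maindefinition}{Definition A}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tr}{\mathscr{T}}
\newcommand{\Reg}{\mathscr{R}_x}
\newcommand{\Grb}{\mathrm{h}_1\mathcal{G}rb^{\nabla}_A}
\newcommand{\Fus}{\mathcal{F}us\mathcal{B}un^{\nabla sf}_A}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
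\newcommand{\ev}{\mathrm{ev}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ol}{\overline}

\title{Gerbes and Fusion Bundles with Connection:\\ A Short Proof of the Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Waldorf, transgression and regression identify abelian gerbes with connection over a connected manifold with fusion bundles with superficial connection over its free loop space. We give a shorter proof, for the same two functors and for every abelian Lie group. The fusion product is realized as a composition of maps, the curving of the regressed gerbe is characterized by a vanishing property, and regression is shown to be fully faithful. Neither the holonomy of surfaces with boundary nor smooth 2-functors are needed.

\medskip\noindent
\textbf{Keywords}: bundle gerbe, loop space, transgression, fusion product\\
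\textbf{MSC}: Primary 53C08, Secondary 55P35
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A gerbe with connection over a manifold $M$ determines a principal bundle with connection over the free loop space $LM$. This construction, called transgression, goes back to Gaw\c{e}dzki \cite{Gaw88} and to Brylinski and McLaughlin \cite{Bry93,BM94}. Using the notion of fusion of Stolz and Teichner \cite{ST}, Waldorf \cite{Wal16} found the structure on the bundle that turns transgression into an equivalence of categories, and he constructed an inverse functor, regression. The later treatments known to us, such as \cite{BW21,BMS21}, take this theorem as input. Its proof has three long parts:
\begin{enumerate}[(i)]
\item The fusion product is introduced as a relation between trivializations, which is then shown to be a smooth, associative map. Its compatibility with the connection, and the comparison of a gerbe with the regression of its transgression, are computed with the holonomy of surfaces with boundaries and corners.
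\item The curving of the regressed gerbe is extracted from a smooth 2-functor on bigons, by the theory of \cite{SW11}.
\item An isomorphism between a fusion bundle and the transgression of its regression is built fibre by fibre, and is then checked against the fusion product and the connection.
\end{enumerate}
In this article we replace these parts by the following arguments.
\begin{enumerate}[(i)]
\item A gerbe defines a bundle $W$ over paths, and a point of the transgressed bundle is an isomorphism between two fibres of $W$. Fusion is the composition of these isomorphisms. Its axioms follow at once, and $W$ itself compares the gerbe with the regression of its transgression.
\item The curving is the only one that vanishes on families of paths of rank two. It is given by a pointwise formula in the curvature of the fusion bundle.
\item Regression is fully faithful. This reduces to extending a flat section from based loops to free loops, which is possible because the section is invariant under conjugation. The second natural isomorphism then comes for free.
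\end{enumerate}

Several ingredients have precedents. Bundles over spaces of open paths appear in the work of Gaw\c{e}dzki and Reis \cite{GR02}. The restriction of $W$ to based paths is essentially the bundle of \cite[Section 6.1]{Wal16}. Bunk and Waldorf \cite{BW21} let the transgressed bundle act on bundles over paths, and they consider superficial connections on path spaces. Bunk, M\"uller and Szabo \cite{BMS21} exhibit the transgressed bundle as the holonomy of a parallel transport of the gerbe. These three works start from the fusion product, whereas we derive it from $W$. Our extension argument is modelled on the passage between based and free loops for ordinary holonomy \cite{Bar91,Wal12}, and it uses the symmetrizing condition for the same purpose as \cite[Section 6.2]{Wal16}. A topological version of the theorem, on the level of cohomology groups, is due to Kottke and Melrose \cite{KM15}.

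We take the definitions from \cite{Wal16}, but none of its results. As background we assume the elementary theory of bundles over diffeological spaces \cite{Wal12} and the definition of the 2-category of bundle gerbes \cite{Mur96,MS00,Wal07}.

\section{Results of this Article}

\subsection{Main Theorem}

Let $A$ be an abelian Lie group, not necessarily compact or connected. Let $M$ be a connected smooth manifold with base point $x$. The terms in the following definition are explained in Section \ref{sec:fus}.

\begin{maindefinition}
The objects of the monoidal groupoid $\Fus(LM)$ are principal $A$-bundles over $LM$ with a fusion product and a connection that is compatible, symmetrizing and superficial. Its morphisms are the bundle isomorphisms preserving fusion products and connections.
\end{maindefinition}

We write $\Grb(M)$ for the monoidal groupoid of diffeological $A$-bundle gerbes with connection over $M$ and 2-isomorphism classes of 1-isomorphisms. Transgression $\Tr$ and regression $\Reg$ are constructed in Sections \ref{sec:trans} and \ref{sec:reg}. Remarks \ref{rem:T} and \ref{rem:R} verify that they are the functors of \cite{Wal16}.

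\begin{maintheorem}[Waldorf]
The functors
\[
\Tr\colon \Grb(M)\to\Fus(LM)
\quad\text{and}\quad
\Reg\colon \Fus(LM)\to\Grb(M)
\]
are monoidal, and there are monoidal natural isomorphisms $\Reg\circ\Tr\cong\id$ and $\Tr\circ\Reg\cong\id$. The functors and the isomorphisms are compatible with pullback along smooth maps that preserve the base points.
\end{maintheorem}

The proof is given in Section \ref{sec:proof}. It consists of Proposition \ref{prop:RT}, which provides the first isomorphism, and Proposition \ref{prop:ff}, which states that $\Reg$ is fully faithful.

\subsection{Conventions}

Differential forms take values in the Lie algebra $\mathfrak a$ of $A$. A \emph{bundle} is a principal $A$-bundle with connection, and isomorphisms of bundles preserve the connections. The dual of $N$ is $N^{-1}$, so that points of $N\otimes N'^{-1}$ are isomorphisms from fibres of $N'$ to fibres of $N$. The \emph{potential} of a section $s$ is the pullback $s^*\omega$ of the connection form, and $s$ is \emph{flat} if its potential vanishes. Parallel transport along a path $\gamma$ satisfies
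\[
\tau_\gamma\big(s(\gamma(0))\big)=s(\gamma(1))\cdot\exp\Big(-\int_\gamma s^*\omega\Big),
\]
and the holonomy of a loop is defined by $\tau_\gamma(q)=q\cdot\Hol(\gamma)$. In fibre integrals the fibre direction is inserted last. Thus a 2-form $\rho$ on $U\times[0,1]$, with restrictions $\rho_0,\rho_1$ to the two ends, satisfies
\begin{equation}\label{eq:stokes}
\int_{[0,1]}\dd\rho=\dd\int_{[0,1]}\rho+\rho_1-\rho_0 .
\end{equation}

A bundle over a diffeological space can be specified plot by plot. One gives an $A$-torsor for each point. For each plot with convex domain, one gives a smooth structure and a connection on the pulled back family of torsors, compatibly with reparameterization. Smoothness, flatness and the preservation of connections can be tested on plots, and hence after pullback along a subduction.

\section{Fusion Bundles and Superficial Connections}\label{sec:fus}

\subsection{Fusion Bundles}

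Let $S^1=\R/\Z$ and $LM=C^\infty(S^1,M)$. Let $PM$ be the space of smooth paths $[0,1]\to M$ that are constant near $0$ and near $1$. The plots of either space are the maps whose adjoint $U\times S^1\to M$ or $U\times[0,1]\to M$ is smooth. We write $\ol\gamma$ for a reversed path, $\id$ for a constant path, and $\gamma_2\star\gamma_1$ for $\gamma_1$ followed by $\gamma_2$. We fix a smooth map $\phi\colon[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$.

The space $PM^{[k]}$ consists of $k$-tuples of paths that share both end points, and
\[
l\colon PM^{[2]}\to LM,\qquad l(\gamma_1,\gamma_2)=\ol{\gamma_2}\star\gamma_1 .
\]
Let $Y\subset PM$ be the space of paths starting at $x$. The end point map $\ev_1\colon Y\to M$ is a subduction, with fibre products $Y^{[k]}\subset PM^{[k]}$.

Let $P$ be a bundle over $LM$. We denote by $R\colon P\to P$ the parallel transport along the half-rotations $t\mapsto\beta(\,\cdot+t/2)$ of loops $\beta$. It maps $P_{l(\gamma_1,\gamma_2)}$ to $P_{l(\ol{\gamma_2},\ol{\gamma_1})}$.

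\begin{definition}
A \emph{fusion product} on $P$ is a smooth family of isomorphisms of torsors
\[
P_{l(\gamma_1,\gamma_2)}\otimes P_{l(\gamma_2,\gamma_3)}\to P_{l(\gamma_1,\gamma_3)},\qquad p\otimes q\mapsto p\cdot q,
\]
over $PM^{[3]}$ that is associative over $PM^{[4]}$. The connection is \emph{compatible} if it is preserved by this family. It is \emph{symmetrizing} if $R(p\cdot q)=R(q)\cdot R(p)$ for all such $p,q$.
\end{definition}

\subsection{Superficial Connections}

Let $X$ be $LM$ or $Y$. A smooth map from a manifold to $X$ has \emph{rank $k$} if the differential of its adjoint has rank at most $k$ everywhere. Paths and loops in $X$ of rank one are called \emph{thin}. A smooth map $h\colon X'\times[0,1]\to X$, with $X'$ a diffeological space, is a \emph{thin deformation} if all paths $h(\xi,\cdot)$ are thin. Reparameterizing paths or loops, and extending or retracting a path along a given curve, are thin, because the adjoint map factors piecewise through a one-dimensional manifold.

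\begin{definition}\label{def:sf}
A connection over $LM$ is \emph{superficial} if
\begin{enumerate}[(i)]
\item every thin loop in $LM$ has trivial holonomy, and
\item two loops in $LM$ have equal holonomy whenever they are connected by a homotopy $[0,1]\times S^1\to LM$ of rank two.
\end{enumerate}
A 2-form on $LM$ or on $Y$ is \emph{superficial} if it vanishes on all plots of rank two.
\end{definition}

Most of our calculations with connections reduce to the following standard formula.

\begin{lemma}\label{lem:nu}
Let $N$ be a bundle over $X'\times[0,1]$, with restrictions $N_0,N_1$ to the two ends and parallel transport $\tau\colon N_0\to N_1$. Then the section $\nu=n\otimes\tau(n)^{-1}$ of $N_0\otimes N_1^{-1}$ is smooth and has potential $\int_{[0,1]}\curv(N)$.
\end{lemma}

\begin{proof}
Over a plot with convex domain, choose a section of $N$ that is parallel along the intervals. Its potential $\theta$ vanishes on the interval direction $\partial_z$, so $\dd\theta(v,\partial_z)=-\partial_z\theta(v)$. The integral of this expression is $(\theta_0-\theta_1)(v)$, and $\theta_0-\theta_1$ is the potential of $\nu$.
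\end{proof}

\begin{lemma}\label{lem:sf}
\leavevmode
\begin{enumerate}[(a)]
\item Condition (ii) holds if and only if the curvature is superficial.
\item If a bundle $N$ over $LM$ or $Y$ has superficial curvature, then parallel transport along a thin deformation $h$ is an isomorphism $h_0^*N\to h_1^*N$ of bundles with connection.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume (ii), and consider a plot of rank two. Contracting a disc in its domain gives a homotopy of rank two. Hence the integral of the curvature over any such disc lies in the discrete group $\ker(\exp)$. It vanishes for small discs, and so the curvature vanishes on the plot. Conversely, if the curvature is superficial, the pullback of the bundle along a homotopy of rank two is a flat bundle over a cylinder. Its two boundary holonomies agree.

(b) The restriction of $h$ to a curve in $X'$ has rank two. Therefore $\int_{[0,1]}h^*\curv(N)=0$, and Lemma \ref{lem:nu} applies.
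\end{proof}

For points $p,q$ of a bundle over $LM$ with superficial connection, we write $p\sim q$ if parallel transport along some thin path takes $p$ to $q$. This is an equivalence relation, and $R(p)\sim p$. Condition (i) gives:
\begin{equation}\label{eq:rigid}
\text{if $p\sim q$ and $p,q$ lie in the same fibre, then $p=q$.}
\end{equation}

\section{Diffeological Bundle Gerbes}

\subsection{Bundle Gerbes and their Morphisms}

A \emph{gerbe} $\G$ over $M$ consists of a subduction $\pi\colon Z\to M$, a bundle $K$ over $Z^{[2]}$, an associative isomorphism $K_{z_1z_2}\otimes K_{z_2z_3}\to K_{z_1z_3}$ over $Z^{[3]}$, and a \emph{curving} $C\in\Omega^2(Z)$ with $\curv(K)=\pi_2^*C-\pi_1^*C$. Its \emph{curvature} $H\in\Omega^3(M)$ is determined by $\pi^*H=\dd C$. The tensor product of two gerbes is formed over $Z\times_MZ'$. The trivial gerbe with $Z=M$ and curving $\rho$ is denoted $\mathcal I_\rho$.

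A \emph{1-isomorphism} $\G\to\G'$ is a bimodule: a bundle $Q$ over $Z\times_MZ'$ of curvature $C'-C$, together with isomorphisms
\[
K_{z_1z_2}\otimes Q_{z_2z'}\to Q_{z_1z'}\quad\text{and}\quad Q_{zz_1'}\otimes K'_{z_1'z_2'}\to Q_{zz_2'}
\]
that are commuting, associative actions. The 2-isomorphisms are the isomorphisms of bimodules. The composite $Q'\circ Q$ has the fibres $Q_{zz'}\otimes Q'_{z'z''}$, where different choices of $z'$ are identified through the actions of $K'$. One may also allow $Q$ to live over a refinement of $Z\times_MZ'$. By descent, this yields the same isomorphism classes \cite{Wal07}.

A \emph{strict morphism} is a smooth map $f\colon Z\to Z'$ over $M$ with $f^*C'=C$, together with a product-preserving isomorphism $K\to f^*K'$. It defines the bimodule $K'_{f(z)z'}$. To precompose a bimodule with it is to pull that bimodule back along $f$.

\subsection{Trivializations}

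A \emph{trivialization} $\T=(T,\rho)$ of $\G$ is a 1-isomorphism $\G\to\mathcal I_\rho$. Thus $T$ is a bundle over $Z$ of curvature $\pi^*\rho-C$ with an action $K_{z_1z_2}\otimes T_{z_2}\to T_{z_1}$, and $\dd\rho=H$.\footnote{The action dictates the sign of $\curv(T)$. In \cite{Wal16} the opposite sign is written, and holonomy is the inverse of ours. The two changes cancel in the connection on the transgressed bundle.} The next lemma is standard; we include the proof since $A$ is arbitrary.

\begin{lemma}\label{lem:triv}
Let $\G$ be a gerbe over a manifold $V$, possibly with boundary.
\begin{enumerate}[(a)]
\item $\G$ has a trivialization if its \v Cech class in $\check{\mathrm H}^2(V,\underline A)$ vanishes. This is always so if $V$ is homotopy equivalent to a point or a circle.
\item Any two trivializations are related by $\T'\cong\T\otimes N$, where $N$ is a bundle over $V$ of curvature $\rho'-\rho$, unique up to isomorphism. If $\rho=\rho'$, the isomorphisms $\T\to\T'$ correspond to the flat sections of $N$.
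\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose local sections $\sigma_i$ of $\pi$ over a good cover, and sections $k_{ij}$ of $K_{\sigma_i\sigma_j}$. The \v Cech class is represented by the functions $g_{ijk}$ with $k_{ij}k_{jk}=k_{ik}g_{ijk}$. If it vanishes, we can arrange $g=1$. The potentials of the $k_{ij}$ then form a cocycle, which a partition of unity writes as $\theta_i-\theta_j$. Add $\theta_i$ to the connection of the module $z\mapsto K_{z,\sigma_i(\pi z)}$. These modules glue, by right multiplication with $k_{ij}$, to a trivialization with $\rho=\sigma_i^*C+\dd\theta_i$. Finally, the identity component of $A$ is $\mathfrak a/\Lambda$ with $\Lambda$ discrete, so $\check{\mathrm H}^2(V,\underline A)=0$ whenever $\mathrm H^3(V,\Lambda)=0$ and $\mathrm H^2(V,\pi_0A)=0$.

(b) The actions of $K$ give a descent datum on $T'\otimes T^{-1}$, and $N$ is the descended bundle.
\end{proof}

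The idea behind the following lemma is that the image of a map of rank one has covering dimension at most one. It is used in \cite[Section 3.3]{Wal16}, where it is credited to Olbermann. We give an elementary version.

\begin{lemma}\label{lem:thin}
Let $\Sigma$ be a closed surface, and let $f\colon\Sigma\to M$ be a smooth map whose differential has rank at most one. Every gerbe over $M$ has a trivialization over a neighborhood of $f(\Sigma)$.
\end{lemma}

\begin{proof}
Embed $M$ in $\R^m$. By Sard's theorem, each pair of coordinates $(f_i,f_j)$ has an image of measure zero in $\R^2$. Hence, for any mesh size, almost every translate of the cubical grid has a codimension two skeleton that misses $f(\Sigma)$. Then $f(\Sigma)$ is covered by two families of open sets: the open cubes, and the open double pyramids spanned by a facet and the centres of the two adjacent cubes. Within each family the sets are pairwise disjoint.

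Keep the sets that meet $f(\Sigma)$, and intersect them with $M$. They cover a neighborhood $V$ of $f(\Sigma)$, and no three of them meet. For small mesh size they refine a cover on which a \v Cech cocycle of the gerbe is defined. So its class vanishes on $V$, and Lemma \ref{lem:triv} applies.
\end{proof}

\section{Transgression}\label{sec:trans}

In this section $\G=(Z,K,C)$ is a gerbe over $M$ with curvature $H$.

\subsection{The Bundles over Paths and Loops}

Let $\gamma\in PM$, and let $a,b\in Z$ lie over $\gamma(0),\gamma(1)$. Choose a trivialization $\T$ of $\gamma^*\G$, and put
\[
W_\gamma(a,b)=T_{(0,a)}\otimes T_{(1,b)}^{-1}.
\]
This torsor is canonically independent of $\T$. Indeed, by Lemma \ref{lem:triv}, any two trivializations over an interval are isomorphic. The isomorphism is unique up to a constant in $A$, and the constant cancels. If $\T'\cong\T\otimes N$, the resulting identification is $w\mapsto w\otimes\nu$, with $\nu$ as in Lemma \ref{lem:nu}.

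Consider a plot $(a,\gamma,b)$ of $Z\times_MPM\times_MZ$ with convex domain $U$, and choose a trivialization $(T,\rho)$ of the pullback of $\G$ to $U\times[0,1]$. Then $T_{(0,a)}\otimes T_{(1,b)}^{-1}$ is a bundle over $U$, and we add $-\int_{[0,1]}\rho$ to its connection form. The result is independent of the trivialization, because $\nu$ is smooth with potential $\int_{[0,1]}(\rho'-\rho)$. So we have defined a bundle $W$ over $Z\times_MPM\times_MZ$. By \eqref{eq:stokes},
\begin{equation}\label{eq:curvW}
\curv(W)=(\rho_0-a^*C)-(\rho_1-b^*C)-\dd\int_{[0,1]}\rho=b^*C-a^*C-\int_{[0,1]}H .
\end{equation}
Here and below, $H$ is pulled back along the evaluation map before it is integrated. The action of $K$ on $T$ induces commuting actions
\[
K_{a'a}\otimes W_\gamma(a,b)\to W_\gamma(a',b)\quad\text{and}\quad W_\gamma(a,b)\otimes K_{bb'}\to W_\gamma(a,b'),
\]
which are isomorphisms of bundles. Reflecting the interval gives $W_{\ol\gamma}(b,a)=W_\gamma(a,b)^{-1}$.

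For a loop $\beta$, let $L\G_\beta$ be the set of isomorphism classes of trivializations of $\beta^*\G$. By Lemma \ref{lem:triv} it is an $A$-torsor, with $[\T]\cdot\Hol_N(S^1)=[\T\otimes N]$. For a plot $U\to LM$, a trivialization $\T=(T,\rho)$ over $U\times S^1$ gives a section $s_\T$ over $U$. We declare that
\begin{equation}\label{eq:pot}
s_\T\text{ is smooth and has potential }-\int_{S^1}\rho .
\end{equation}
This is consistent: $s_{\T\otimes N}=s_\T\cdot\Hol_N$, and Lemma \ref{lem:nu} gives $\mathrm{dlog}\,\Hol_N=-\int_{S^1}\curv(N)$. Thus $L\G$ is a bundle over $LM$, of curvature $-\int_{S^1}H$.

\begin{proposition}
The connection on $L\G$ is superficial.
\end{proposition}

\begin{proof}
The curvature is superficial because $H$ is a 3-form, so (ii) holds by Lemma \ref{lem:sf}. Let $f\colon S^1\times S^1\to M$ be the adjoint of a thin loop. Lemma \ref{lem:thin} gives a trivialization $(T,\rho)$ near its image, and $f^*\rho=0$. By \eqref{eq:pot}, $L\G$ has a flat section along the loop. This proves (i).
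\end{proof}

\subsection{The Fusion Product}

Let $\T$ be a trivialization over the loop $l(\gamma_1,\gamma_2)$, and let $\iota_1(t)=t/2$ and $\iota_2(t)=1-t/2$. We can compute $W_{\gamma_k}(a,b)$ with the trivialization $\iota_k^*\T$. For both values of $k$ the result is $T_{(0,a)}\otimes T_{(1/2,b)}^{-1}$. The identity of this torsor is an isomorphism
\[
j[\T]\colon W_{\gamma_2}(a,b)\to W_{\gamma_1}(a,b),
\]
which commutes with both actions of $K$.

\begin{lemma}\label{lem:j}
The map $j\colon L\G_{l(\gamma_1,\gamma_2)}\to W_{\gamma_1}(a,b)\otimes W_{\gamma_2}(a,b)^{-1}$ is an isomorphism of bundles over $Z\times_MPM^{[2]}\times_MZ$. Moreover, $j(Rp)$ is the transpose of $j(p)$.
\end{lemma}

\begin{proof}
Replace $\T$ by $\T\otimes N$, and let $\tau_k$ be the parallel transport in $N$ along $\iota_k$. The description of $W_{\gamma_k}$ changes by $w\mapsto w\otimes n\otimes\tau_k(n)^{-1}$. Since $\tau_1(n)=\tau_2(n)\cdot\Hol_N(S^1)$, this multiplies $j[\T]$ by $\Hol_N(S^1)$. So $j$ is equivariant. Over a plot, $j(s_\T)$ is a smooth section with potential
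\[
-\int_{[0,1]}\iota_1^*\rho+\int_{[0,1]}\iota_2^*\rho=-\int_{S^1}\rho ,
\]
in agreement with \eqref{eq:pot}. This proves the first claim.

The pullback of a trivialization $\T$ over $S^1$ along $(t,z)\mapsto z+t/2$ has vanishing 2-form, so it gives a flat section along the half-rotation. Hence $R[\T]=[r^*\T]$ with $r(z)=z+1/2$. Now $r(\iota_1(t))=\iota_2(1-t)$ and $r(\iota_2(t))=\iota_1(1-t)$. Thus $j[r^*\T]\colon W_{\ol{\gamma_1}}(b,a)\to W_{\ol{\gamma_2}}(b,a)$ is the identity of the dual torsor, which is the transpose of $j[\T]$.
\end{proof}

\begin{proposition}
The formula $j(p\cdot q)=j(p)\circ j(q)$ defines a fusion product on $L\G$, for which the connection is compatible and symmetrizing.
\end{proposition}

\begin{proof}
The product is independent of $a$ and $b$, because $j(p)$ and $j(q)$ commute with the actions of $K$. Over a plot, $a$ and $b$ can locally be chosen smoothly. So the product is smooth and preserves the connection by Lemma \ref{lem:j}. It is associative because composition is, and $R(p\cdot q)=R(q)\cdot R(p)$ because transposition reverses composition.
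\end{proof}

\subsection{The Transgression Functor}\label{sec:Tfun}

Let $Q\colon\G\to\G'$ be a 1-isomorphism. A trivialization $\T'$ of a pullback of $\G'$ gives the trivialization $\T=\T'\circ Q$ of the pullback of $\G$. It has $T_z=Q_{zz'}\otimes T'_{z'}$ and the same 2-form. Hence $[\T]\mapsto[\T']$ is an isomorphism of bundles $LQ\colon L\G\to L\G'$. Substituting $T_z=Q_{zz'}\otimes T'_{z'}$ into the definition of $W$ gives an isomorphism of bundles
\begin{equation}\label{eq:chi}
W_\gamma(a,b)\otimes Q_{bb'}\cong Q_{aa'}\otimes W'_\gamma(a',b').
\end{equation}
It does not depend on $\T'$, and it respects the actions of $K$ and $K'$. It intertwines $j(p)$ with $j(LQ(p))$, since both are identities when computed with $\T$ and $\T'$. Therefore $LQ$ preserves the fusion products. We define the functor $\Tr$ by $\Tr(\G)=L\G$ and $\Tr(Q)=LQ$.

Tensor products and pullbacks of trivializations are trivializations, with the sum and the pullback of the 2-forms. So $W$, $L\G$ and $j$ commute with tensor products and with pullback along maps of manifolds. This makes $\Tr$ monoidal and natural in $M$.

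\begin{remark}\label{rem:T}
We compare with \cite[Section 4]{Wal16}. The fibres of $L\G$ and the maps $LQ$ are defined there in the same way. The plots are locally the sections $s_\T$. This gives our diffeology, since every smooth $A$-valued function on $U$ is locally of the form $\Hol_N$. Parallel transport is defined there by the holonomy of the cylinder, which in a trivialization is $\exp\int_{[0,1]\times S^1}\rho$. This agrees with \eqref{eq:pot}.

For the fusion product, choose isomorphisms
\[
\psi_1\colon\iota_1^*\T_{12}\to\iota_1^*\T_{13},\qquad
\psi_2\colon\iota_2^*\T_{12}\to\iota_1^*\T_{23},\qquad
\psi_3\colon\iota_2^*\T_{23}\to\iota_2^*\T_{13}.
\]
They induce the canonical identifications of $W_{\gamma_1}$, $W_{\gamma_2}$ and $W_{\gamma_3}$. At the end points $k=0,1$ we have $\psi_3\psi_2=\psi_1\cdot c_k$ with $c_k\in A$, and so $j[\T_{12}]\circ j[\T_{23}]=j[\T_{13}]\cdot c_0^{-1}c_1$. As $\psi_1$ can be rescaled, $[\T_{12}]\cdot[\T_{23}]=[\T_{13}]$ holds exactly if the $\psi_i$ can be chosen with $c_0=c_1=1$. This is the definition in \cite{Wal16}.
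\end{remark}

\section{Regression}\label{sec:reg}

In this section $P$ is an object of $\Fus(LM)$ with curvature $F$. The subduction $\ev_1\colon Y\to M$, the bundle $l^*P$ over $Y^{[2]}$ and the fusion product form a gerbe, except that a curving is missing.

\subsection{The Superficial Curving}

For plots $\gamma,\eta\colon U\to Y$ with the same end point map, let $F(\gamma,\eta)\in\Omega^2(U)$ be the pullback of $F$ along $l(\gamma,\eta)$. Since the fusion product preserves the connection,
\begin{equation}\label{eq:add}
F(\gamma,\eta)+F(\eta,\zeta)=F(\gamma,\zeta).
\end{equation}
A curving is a form $B\in\Omega^2(Y)$ with $\eta^*B-\gamma^*B=F(\gamma,\eta)$ for all such pairs. We say that a plot $\eta$ is \emph{centred at $u\in U$} if $\eta(v)=\epsilon(v)\star\eta_0$ for a fixed $\eta_0\in Y$ and a plot $\epsilon$ of $PM$ such that $\epsilon(u)$ is a constant path.

\begin{lemma}\label{lem:centred}
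If $\eta$ and $\eta'$ are centred at $u$ and have the same end point map, then $F(\eta,\eta')$ vanishes at $u$.
\end{lemma}

\begin{proof}
Shrink $U$ so that all paths $\epsilon(v)$ and $\epsilon'(v)$ lie in a chart $\R^n$ whose origin is the end point of $\eta(u)$. Let $\epsilon_1,\dots,\epsilon_n$ be the coordinates of $\epsilon$. We give each coordinate its own parameter, and define a plot with domain $U^n$ by
\[
\tilde\eta(v_1,\dots,v_n)=\big(\epsilon_1(v_1),\dots,\epsilon_n(v_n)\big)\star\eta_0 .
\]
Define $\tilde\eta'$ likewise; it has the same end point map. If all parameters except $v_i$ and $v_j$ are set to $u$, the loops $l(\tilde\eta,\tilde\eta')$ run along two fixed curves and otherwise stay in a coordinate plane. This is a plot of rank two, on which $F$ vanishes by Lemma \ref{lem:sf}.

So at $(u,\dots,u)$ the form $F(\tilde\eta,\tilde\eta')$ vanishes on the sum of any two summands of $(T_uU)^{\oplus n}$. Being bilinear, it is zero at this point. Its pullback to the diagonal is $F(\eta,\eta')$.
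\end{proof}

\begin{proposition}\label{prop:curving}
There is exactly one superficial curving $B_P\in\Omega^2(Y)$.
\end{proposition}

\begin{proof}
Let $\gamma\colon U\to Y$ be a plot with convex domain and end point map $e$. For $u\in U$ put
\[
\gamma^u(v)=\Big(t\mapsto e\big(u+\phi(t)(v-u)\big)\Big)\star\gamma(u).
\]
This plot is centred at $u$, has end point map $e$, and depends smoothly on $u$. It has rank two if the differential of $e$ has rank at most two. We define a smooth form $B_\gamma\in\Omega^2(U)$ by
\[
(B_\gamma)_u=F(\gamma^u,\gamma)_u .
\]
By \eqref{eq:add} and Lemma \ref{lem:centred}, we may replace $\gamma^u$ in this formula by any plot $\eta$, defined near $u$, that is centred at $u$ and has end point map $e$.

Centred plots pull back to centred plots, so $B_{\gamma\circ g}=g^*B_\gamma$ for smooth maps $g$. Thus the $B_\gamma$ define a 2-form $B_P$ on $Y$. For two plots with the same end point map we can use the same $\eta$, and at $u$ we get
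\[
B_{\gamma_2}-B_{\gamma_1}=F(\eta,\gamma_2)-F(\eta,\gamma_1)=F(\gamma_1,\gamma_2).
\]
So $B_P$ is a curving. If $\gamma$ has rank two, then so do $\gamma^u$ and $l(\gamma^u,\gamma)$, and $B_\gamma=0$. So $B_P$ is superficial.

Let $B$ be any superficial curving. If $\dim U=2$, then $\gamma^u$ has rank two, and therefore $\gamma^*B=F(\gamma^u,\gamma)$. Thus $B$ and $B_P$ agree on all two-dimensional plots, and hence are equal.
\end{proof}

\subsection{The Regression Functor}\label{sec:Rfun}

We define $\Reg(P)$ to be the gerbe $(Y,l^*P,B_P)$. An isomorphism $\varphi\colon P\to P'$ preserves the curvature, so $B_P=B_{P'}$ and $l^*\varphi$ is a strict morphism. We call it $\Reg(\varphi)$.

Let $\mathbf I$ be the trivial fusion bundle. By uniqueness, $B_{\mathbf I}=0$ and $B_{P\otimes P'}=B_P+B_{P'}$. For the same reason, $B_P$ commutes with pullback along a base point-preserving map $f$. Thus $\ev_1$, the diagonal of $Y$, and composition of paths with $f$ give strict morphisms
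\[
\Reg(\mathbf I)\to\mathcal I_0,\qquad
\Reg(P\otimes P')\to\Reg(P)\otimes\Reg(P'),\qquad
\Reg(Lf^*P)\to f^*\mathscr R_{f(x)}(P).
\]
Their coherence diagrams commute strictly. So $\Reg$ is monoidal and natural in $(M,x)$.

\begin{remark}\label{rem:R}
The functor in \cite[Section 5]{Wal16} has the same subduction, bundle, product and morphisms. We check that it has the same curving. Let $\Sigma\colon[0,1]^2\to Y$ be a bigon; in particular, $\Sigma(s,0)$ and $\Sigma(s,1)$ do not depend on $s$. Let $\eta(s,t)$ be the path $\Sigma(0,t)$, followed by the curve of end points of the paths $\Sigma(s',t)$ for $0\le s'\le s$. Put $\zeta=\id\star\Sigma$ and $h=l(\eta,\zeta)$.

Three sides of the square $h$ consist of loops $l(\gamma,\gamma)$. Over such loops, the units of the fusion product form a flat section. The curving $B$ of \cite{Wal16} is characterized by the condition that parallel transport along the fourth side $s=1$, measured against this section, is $\exp(-\int\Sigma^*B)$ for all $\Sigma$. By Stokes' theorem this transport is $\exp(-\int h^*F)$.

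Now $h^*F=\zeta^*B_P-\eta^*B_P$. The last term vanishes because $\eta$ has rank two. Moreover $\zeta^*B_P-\Sigma^*B_P=F(\Sigma,\zeta)=0$ by Lemma \ref{lem:sf}(b), since $l(\Sigma,\zeta)$ has a thin deformation to a constant map. So $h^*F=\Sigma^*B_P$, and $B=B_P$.
\end{remark}

\section{Proof of Theorem A}\label{sec:proof}

\subsection{Regression after Transgression}

\begin{proposition}\label{prop:RT}
There is a monoidal natural isomorphism $\A_\G\colon\Reg(L\G)\to\G$, compatible with pullback along base point-preserving maps.
\end{proposition}

\begin{proof}
The form $\int_{[0,1]}H$ on $Y$ is superficial. It is a curving for $l^*L\G$, because $L\G$ has curvature $-\int_{S^1}H$. By Proposition \ref{prop:curving} it equals $B_{L\G}$.

Choose $a_0\in Z$ over $x$, and let $\A_\G$ be the bundle over $Y\times_MZ$ with fibres $W_\gamma(a_0,b)$. The bundle $l^*L\G$ acts on it from the left through $j$. This action is associative by the definition of the fusion product, and it commutes with the right action of $K$. By \eqref{eq:curvW}, the curvature of $\A_\G$ is $C-B_{L\G}$. So $\A_\G$ is a 1-isomorphism.

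Let $Q\colon\G\to\G'$ be a 1-isomorphism, and choose a point in the single fibre $Q_{a_0a_0'}$. Then \eqref{eq:chi} becomes
\[
W_\gamma(a_0,b)\otimes Q_{bb'}\cong W'_\gamma(a_0',b'),
\]
which is an isomorphism of bimodules $Q\circ\A_\G\cong\A_{\G'}\circ\Reg(LQ)$. This proves naturality. For $Q=\id$ it shows that the class of $\A_\G$ is independent of $a_0$. Finally, $\A$ is monoidal and compatible with pullback because $W$ and $j$ are, see Section \ref{sec:Tfun}.
\end{proof}

\subsection{Regression is Fully Faithful}

Let $P$ be an object of $\Fus(LM)$. We call a section $s$ of $l^*P$ over $Y^{[2]}$ \emph{multiplicative} if it is flat and satisfies $s(\gamma_1,\gamma_2)\cdot s(\gamma_2,\gamma_3)=s(\gamma_1,\gamma_3)$. The morphisms $P\to\mathbf I$ correspond to the flat sections $\sigma$ of $P$ for which $l^*\sigma$ satisfies this identity over all of $PM^{[3]}$. We call these \emph{fusion sections}.

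\begin{lemma}\label{lem:inj}
There is an injection from $\Hom(\Reg(P),\mathcal I_0)$ to the set of multiplicative sections. It sends the regression of a fusion section $\sigma$ to the restriction of $l^*\sigma$ to $Y^{[2]}$.
\end{lemma}

\begin{proof}
A 1-isomorphism $\Reg(P)\to\mathcal I_0$ is a module $T$ over $Y$, whose curvature $-B_P$ is superficial. There is a thin deformation of the identity of $Y$ to a constant map: use first $\gamma((1-r)t+r\phi(t))$ and then $\gamma((1-r)\phi(t))$, for $r\in[0,1]$. By Lemma \ref{lem:sf}(b), $T$ has a flat section $\xi$. It is unique up to a constant, as $Y$ is connected. The equation
\[
s(\gamma_1,\gamma_2)\cdot\xi(\gamma_2)=\xi(\gamma_1)
\]
defines a multiplicative section $s$, which depends only on the isomorphism class of $T$. Conversely, $\xi$ identifies $T$ with the trivial flat bundle, on which the action is determined by $s$. This proves injectivity. The regression of $\sigma$ is the trivial flat bundle on which $l^*\sigma$ acts as the identity, so it has $s=l^*\sigma$.
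\end{proof}

The next lemma is the only place where the symmetrizing condition is used as a hypothesis.

\begin{lemma}\label{lem:ext}
Every multiplicative section $s$ is the restriction of exactly one fusion section.
\end{lemma}

\begin{proof}
Paths modulo thin homotopies with fixed end points form a groupoid under $\star$, with inverses given by reversal \cite[Section 2.1]{Wal12}. Let $\Gamma$ be its automorphism group at $x$.

\medskip\noindent
\textbf{First step.} \emph{The $\sim$-class of $s(\gamma_1,\gamma_2)$ depends only on the element $[\ol{\gamma_2}\star\gamma_1]\in\Gamma$.}

Since $s$ is flat, its $\sim$-class is constant along paths in $Y^{[2]}$ whose image under $l$ is thin. We may therefore change either component by a thin homotopy with fixed end points, and we may append the same growing path to both. This gives
\[
s(\gamma_1,\gamma_2)\sim s(\ol{\gamma_2}\star\gamma_1,\ \ol{\gamma_2}\star\gamma_2)\sim s(\alpha,\id)
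\]
for every representative $\alpha$ of $[\ol{\gamma_2}\star\gamma_1]$. We obtain a map $\hat s\colon\Gamma\to P/{\sim}$.

\medskip\noindent
\textbf{Second step.} \emph{The map $\hat s$ is invariant under conjugation.}

Let $\alpha,\delta\in Y$ be closed paths. The points $R(s(\alpha,\id))$ and $s(\id,\ol\alpha)$ lie in the same fibre, and both belong to the class $\hat s[\alpha]$. By \eqref{eq:rigid} they are equal. In the same way, $R(s(\id,\ol\delta))=s(\delta,\id)$. Since the connection is symmetrizing,
\[
R\big(s(\alpha,\ol\delta)\big)=R\big(s(\alpha,\id)\cdot s(\id,\ol\delta)\big)=s(\delta,\id)\cdot s(\id,\ol\alpha)=s(\delta,\ol\alpha).
\]
Hence $\hat s[\delta\star\alpha]=\hat s[\alpha\star\delta]$.

\medskip\noindent
\textbf{Third step.} \emph{The section $s$ extends to a flat section $\sigma$ of $P$.}

Let $E$ be the space of pairs $(\gamma,\beta)\in Y\times LM$ with $\gamma(1)=\beta(0)$. The projection $E\to LM$ is a subduction, being a pullback of $\ev_1$. Write $\beta'=\beta\circ\phi\in PM$. The map $(\gamma,\beta)\mapsto l(\beta'\star\gamma,\gamma)$ has a thin deformation to the projection. Namely, reparameterize $\gamma$ by $\phi$, and shrink it to its end point through the paths $\gamma(r+(1-r)\phi(t))$. What remains is a fixed reparameterization of $\beta$, which we undo by linear interpolation.

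Let $\sigma(\gamma,\beta)\in P_\beta$ be the parallel transport of $s(\beta'\star\gamma,\gamma)$ along this deformation. By Lemma \ref{lem:sf}(b), this is a smooth flat section over $E$. Its value belongs to the class $\hat s[\ol\gamma\star\beta'\star\gamma]$. A different choice of $\gamma$ conjugates the argument of $\hat s$. By the second step and \eqref{eq:rigid}, $\sigma(\gamma,\beta)$ is independent of $\gamma$. So $\sigma$ descends to a smooth flat section over $LM$.

For $\beta=l(\gamma_1,\gamma_2)$ with $(\gamma_1,\gamma_2)\in Y^{[2]}$, we can take $\gamma=\id$. Then $\sigma(\beta)$ and $s(\gamma_1,\gamma_2)$ both belong to $\hat s[\ol{\gamma_2}\star\gamma_1]$, and they are equal by \eqref{eq:rigid}.

\medskip\noindent
\textbf{Fourth step.} \emph{The extension is a fusion section, and it is unique.}

Over $PM^{[3]}$, both $\sigma(l(\gamma_1,\gamma_2))\cdot\sigma(l(\gamma_2,\gamma_3))$ and $\sigma(l(\gamma_1,\gamma_3))$ are flat sections. They agree over $Y^{[3]}$. Since $M$ is connected, every triple is joined to $Y^{[3]}$ by a path in $PM^{[3]}$, which extends its common initial point back to $x$. So the two sections agree everywhere. Likewise, every loop is joined to $l(Y^{[2]})$ by a path in $LM$, so a flat extension of $s$ is unique.
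\end{proof}

\begin{proposition}\label{prop:ff}
The functor $\Reg$ is fully faithful.
\end{proposition}

\begin{proof}
The functor is monoidal, and every fusion bundle has its dual as a tensor inverse. So it suffices to show that the first of the two maps
\[
\Hom(P,\mathbf I)\to\Hom(\Reg(P),\mathcal I_0)\to\{\text{multiplicative sections}\}
\]
is bijective for all $P$. The second map is injective by Lemma \ref{lem:inj}, and the composite is bijective by Lemma \ref{lem:ext}. The claim follows.
\end{proof}

\subsection{Transgression after Regression}

By Proposition \ref{prop:ff}, there is for each $P$ a unique isomorphism
\[
\varphi_P\colon\Tr(\Reg(P))\to P\qquad\text{with}\qquad\Reg(\varphi_P)=\A_{\Reg(P)} .
\]
We have to show that $\varphi$ is natural, monoidal and compatible with pullback. Each of these properties is the commutativity of a diagram, and can be tested after applying the faithful functor $\Reg$. By Section \ref{sec:Rfun}, this functor is monoidal and compatible with pullback. So the diagrams become those for $\A$, which commute by Proposition \ref{prop:RT}. This completes the proof of Theorem A. \qed

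\end{document}
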